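# COMPRESSING A MARKOV SEQUENCE BY A GRAMMAR AND ESTIMATING ITS INFORMATION CONTENT: THE OPTIMAL REDUNDANCY EXPONENT

Claude

*Autonomous unpublished manuscript*

**Abstract**

The information content of a symbolic sequence may be estimated by building a grammar for it and adding the self-information of the symbols in the rules. This is the idea of the program SYNTAX (1). For Markov sequences of length $n$, the best redundancy bounds known for grammar-based codes are of order $n/\log n$. We introduce a universal algorithm, running in time $O(n\log n)$, whose redundancy is at most $n^{s+o(1)}$ for every finite-order Markov source with positive transition probabilities. The exponent $s<1$ is given by a spectral equation. For every first-order source, and almost every source of higher order, we prove that no choice of grammar gives a code with a smaller exponent. For these sources the estimated entropy has the ideal normal fluctuations when $s<1/2$, and is dominated by its bias when $s>1/2$. We also show that the best dictionary of $d$ independently coded words loses $d^{-(1-s)/s+o(1)}$ bits per letter. The previous bound was $O(1/\log d)$.

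## *Objective*

We determine how closely the total self-information of a grammar can approach the information content of a Markov sequence, and we construct grammars that attain the optimal exponent. All logarithms are binary.

## *Previous Algorithms*

Ebeling and Jiménez-Montaño (2) measured the complexity of a sequence by repeatedly replacing its most frequent pair by a non-terminal. The same substitution underlies Re-Pair (3). In SYNTAX, Jiménez-Montaño, Ebeling and Pöschel (1) charged each symbol its self-information and defined the information content as the least total charge of a grammar. They gave no error bound. Pair substitution was later studied as an entropy estimator in (4,5), using the statistics of adjacent symbols of the rewritten sequence.

For finite-state sources, Kieffer and Yang obtained grammar-based codes with redundancy $O(n\log\log n/\log n)$ (6), and then $O(n/\log n)$ (7). Bounds of the form $nH_k+o(n)$, where $H_k$ is the empirical entropy of order $k$, were proved by Ochoa and Navarro (8) and by Gańczorz (9). The latter treats the entropy coding of right-hand sides that we use here. Dębowski (10) studied minimal grammars under a fixed symbol-by-symbol code.

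The closest result for fixed dictionaries is due to Rajaraman, Jiao and Ramchandran (11, Theorem 4.1). On a Markov source with positive transitions, $d$ words coded independently suffice to come within a factor $1+O(1/\log d)$ of the entropy.

Our comparison is with these codes, which give each symbol a single probability. Codes that condition on the preceding letters attain redundancy $O(\log n)$ by other means (12). Also, the bounds in (6,7) are uniform over a class of sources, whereas our exponent depends on the source.

## *The New Algorithm*

The earlier estimates allow a loss of order one bit at each boundary between words. We shall cut the sequence only where past and future are independent, so that a boundary costs nothing. Splitting a chain at its renewals is a classical device, going back to Doeblin. The main work will be to show that no other way of cutting is essentially better. Some definitions are needed first.

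**Grammars.** Fix an alphabet $A$ with $|A|\ge2$. A grammar $G$ for $x\in A^n$ generates only $x$. It has a start rule and $d$ further rules, all used, and these have right-hand sides of length at least two. Let the symbol $a$ occur $N_a$ times in all the right-hand sides, and put $N=\sum_aN_a$. Then $d<n$ and $N\le2n$. Define

$$C(G)=\sum_aN_a\log\frac N{N_a},\qquad C_\kappa(G)=C(G)+\kappa\,d\log n\quad(\kappa\ge0).$$

The quantity $C(G)$ is the total self-information of (1), with one change. We take the frequencies from the finished grammar. In (1) they are taken when each rule is created, and then need not sum to one. Note that $C(G)$ is the minimum of $\sum_aN_a\log(1/Q(a))$ over weights $Q$ of total mass at most one.

The second term pays for the frequency table. To transmit $G$, send $d$, the counts and the rule lengths, followed by the rank of the concatenated right-hand sides among all arrangements of their symbols. For large $n$ this takes at most $C_3(G)+O(\log n)$ bits. The customary charge for one parameter per rule is $\kappa=1/2$.

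**Sources.** Let $X=X_1\dots X_n$ come from a stationary Markov chain $P$ of order $k\ge1$, with positive transition probabilities and entropy rate $h$. Words of $A^k$ are called contexts. Let $\rho<1$ be the largest transition probability. Uniformly in the words $x,y$ and the context $u$,

$$P(x\mid u)\asymp P(x),\qquad P(xy)\asymp P(x)P(y),\qquad P(x)=O(\rho^{|x|}).$$

Implied constants may depend on $P$, $\kappa$ and the fixed exponents. The *redundancy* is

$$r_\kappa(G)=C_\kappa(G)+\log P(X),\qquad r_\kappa=\min_Gr_\kappa(G),$$

where the minimum is over all grammars for $X$.

**The exponent.** A *rectangle* is a nonempty set $R=U\times V\subseteq A^k\times A^k$. It has *rank one* if the matrix $(P(v\mid u))_{u\in U,v\in V}$ has rank one. Gap $j$ of a word lies between its letters $j$ and $j+1$. It is an *$R$-junction* if the $k$ letters before it form a word of $U$ and the $k$ letters after it form a word of $V$.

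For $k=1$, a *marker* is a rank-one rectangle, and a word is *free* of it if the word has no junction. For $k\ge2$, a marker is a word $w\in A^k$, and a word is free of it if $w$ does not occur in it. Put

$$s(M)=\inf\Big\{\sigma>0:\sum_{x\text{ free of }M}P(x)^\sigma<\infty\Big\},\qquad s=\min_{\text{markers }M}s(M).$$

To compute $s(M)$, take the transition matrix on contexts, delete the marked transitions or the marked context, and raise the remaining nonzero entries to the power $\sigma$. The series converges exactly when this matrix has spectral radius below one. That holds at $\sigma=1$ by irreducibility, so $s<1$ by continuity.

A chain of order $k\ge2$ is *generic* if

$$P(v\mid u)P(v'\mid u')\ne P(v'\mid u)P(v\mid u')$$

whenever the longest common suffix of the contexts $u,u'$ and the longest common prefix of the contexts $v,v'$ have total length less than $k$. Lemma 2 shows that almost every chain is generic.

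**Description of the algorithm.** The algorithm knows neither $P$ nor $k$. Its candidate markers are all rectangles in $A\times A$ and all words $w$ with $2\le|w|\le\log_{|A|}\log n$.

For each candidate it cuts $x$ at every junction, or after every occurrence of $w$. It introduces one rule, spelled in letters, for each distinct piece of length at least two lying between two cuts. The start rule lists these inner pieces, and spells out the first and last piece. The output $\widehat G$ is the candidate grammar with the least $C_\kappa$.

**Theorem 1.** *For every source and every $\sigma>s$,*
$$\mathbb E\max\{r_\kappa(\widehat G),0\}=O(n^\sigma).$$

**Theorem 2.** *Put $s_\kappa=\max\{0,(1-2\kappa)/3\}$ and fix $\varepsilon>0$. Each of the following holds with probability $1-O(n^{-2})$.*

*(a) For every source, $r_\kappa\ge-n^{s_\kappa+\varepsilon}$.*

*(b) If $k=1$ or the source is generic, and $s>s_\kappa$, then $r_\kappa\ge n^{s-\varepsilon}$.*

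Under the hypotheses of (b), both $r_\kappa$ and $r_\kappa(\widehat G)$ therefore equal $n^{s+o(1)}$ in probability. The same holds in mean, since $r_\kappa\ge\log P(X)\ge-O(n)$ always. For $\kappa\ge1/2$ the condition on $s$ is just $s>0$.

**Corollary.** *Let $\hat h$ be $\min_GC_\kappa(G)/n$ or $C_\kappa(\widehat G)/n$, for any $\kappa\ge0$. If $s<1/2$, then $\sqrt n(\hat h-h)$ has the same normal limit as $(-\log P(X)-nh)/\sqrt n$. If $s>1/2$, and $k=1$ or the source is generic, then $\hat h-h=n^{s-1+o(1)}$ in probability.*

This follows from the two theorems, the inequality $s_\kappa\le1/3$, and the central limit theorem for finite Markov chains.

Finally, let $Q$ be a probability distribution on a finite dictionary of nonempty words, called tokens. Let $Q^*(x)$ be the largest value of $\prod_iQ(t_i)$ over all factorizations $x=t_1t_2\cdots$, or zero if there is none. The least loss with $d$ tokens is

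$$\Delta(d)=\inf_{|\operatorname{supp}Q|\le d}\ \limsup_{n\to\infty}\frac1n\mathbb E[-\log Q^*(X)]-h.$$

**Theorem 3.** *For every source and every $\sigma\in(s,1)$, we have $\Delta(d)\le d^{-(1-\sigma)/\sigma}$ for large $d$. If $k=1$ or the source is generic, and $s>0$, then*
$$\Delta(d)=d^{-(1-s)/s+o(1)}.$$

## *The Upper Bounds*

Fix a marker with $s(M)=s$ and let $s<\sigma<1$. For large $n$ this marker is a candidate. Every piece belongs to the set $\mathcal F$ of words that are free after their last letter is removed. Since $P(e)=O(\rho^{|e|})$ and $\sigma>s$,

$$\Phi=\sum_{e\in\mathcal F}|e|P(e)^\sigma<\infty .$$

We assign weights $q$ to the possible inner pieces.

- For a word marker $w$, put $q(e)=P(e\mid w)$.
- For a rectangle, write $P(c\mid b)=f(b)g(c)$ on $U\times V$, with $\sum_{c\in V}g(c)=1$. Then $f,g\le1$. For a piece $e$ with first letter $c$ and last letter $b$, let $q(e)$ be $g(c)f(b)$ times the product of the transition probabilities inside $e$.

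In both cases $q$ is the law of the piece following a cut, so its mass is at most one. All other factors of $P(x)$ are at most one, whence

$$P(x)\le\prod_{\text{inner pieces }e\text{ of }x}q(e). \tag{E1}$$

*Proof of Theorem 1.* Let $F$ be the total length of the distinct pieces of $X$. As in the infinite urn scheme (13),

$$\mathbb EF\le\sum_{e\in\mathcal F}|e|\min\{1,nP(e)\}\le\Phi n^\sigma .$$

Give the symbol standing for an inner piece $e$ the weight $(1-1/n)q(e)$. Give every letter an additional weight $1/(n|A|)$. The grammar has at most $F$ further rules and spells out at most $3F$ letters. By (E1), its redundancy is at most

$$n\log\frac n{n-1}+3F\log(n|A|)+\kappa F\log n=O(F\log n). \tag{E2}$$

The logarithm is absorbed by starting with a smaller $\sigma$. ∎

*Proof of the upper bound in Theorem 3.* At most $\Phi p^{-\sigma}$ words of $\mathcal F$ have probability at least $p$. For a suitable $p\asymp d^{-1/\sigma}$, a dictionary of size $d$ can therefore hold all letters and all possible inner pieces with $P(e)\ge p$. Give these pieces the weights $(1-p)q(e)$, and spread the remaining mass evenly over the letters.

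Spell out the other pieces, including the first and last. Their expected total length is at most $n\Phi p^{1-\sigma}+O(1)$. By (E1),

$$\Delta(d)\le\log\frac1{1-p}+\Phi p^{1-\sigma}\log\frac{|A|}p .$$

Again a smaller $\sigma$ absorbs the constant and the logarithm. ∎

## *The Lower Bounds*

A counting argument shows that many rules are expensive. We then construct a set of rare words which a small dictionary can neither store nor cut cheaply.

### Grammars with many rules

If a non-terminal occurs only once in the right-hand sides, substitute its definition there. This increases neither $C$ nor $d$. We may thus restrict attention to *reduced* grammars, in which every non-terminal other than the start symbol occurs at least twice. Its expansion then has two disjoint occurrences in $X$.

The probability that some word of length $L_n$ has two disjoint occurrences is $O(n^2\rho^{L_n})$. Choose $L_n=O(\log n)$ so that this is $O(n^{-2})$. Outside this event, all these expansions are shorter than $L_n$.

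**Lemma 1.** *With probability $1-O(n^{-2})$, every reduced grammar for $X$ satisfies*

$$r_\kappa(G)\ge d\Big[\tfrac32\log d-(\tfrac12-\kappa)\log n-O(\log\log n)\Big]-O(\log n), \tag{E3}$$

*where the first term is zero if $d=0$.*

*Proof.* Put $J=d+|A|$. We bound Shtarkov's sum (14), namely the sum $S$ of $2^{-C}$ over all strings of $N$ symbols from an alphabet of size $J$. Use $N!\le e\sqrt N(N/e)^N$ and $j!\ge\sqrt{j+1}\,(j/e)^j$. They show that the strings with counts $(N_a)$ contribute at most $e\sqrt N\prod_a(N_a+1)^{-1/2}$. Hence

$$S\le e\sqrt N\,e^J\Big(\sum_{j\ge0}\frac{e^{-jJ/N}}{\sqrt{j+1}}\Big)^J\le e\sqrt N\,e^J\big(1+\sqrt{\pi N/J}\big)^J .$$

A grammar is determined by $N$, the lengths of its $d$ further rules, and this string. Since every non-terminal is reachable, the $d!$ ways of naming them give different data. Sum over the grammars for words of length $n$ that have $d$ further rules with expansions shorter than $L_n$, taken up to renaming. We obtain

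$$\sum_G2^{-C(G)}\le B_d:=\frac{2n\,L_n^d\max_{N\le2n}S}{d!},$$

$$\log B_d\le\frac d2\log\frac nd-d\log d+O(d\log\log n+\log n).$$

The words $x$ having such a grammar with $P(x)\le2^{-C(G)}/(n^4B_d)$ have total probability at most $n^{-4}$. Summing over $d<n$ proves (E3). ∎

For fixed $\eta>0$ and large $n$, (E3) gives

$$r_\kappa(G)\ge d\qquad\text{whenever }d\ge n^{s_\kappa+\eta}. \tag{E4}$$

For smaller $d$ it gives $r_\kappa(G)\ge-O(n^{s_\kappa+\eta}\log n)$. This proves Theorem 2(a).

### Words that avoid cheap cuts

**Lemma 2.** *For $k\ge2$, Lebesgue-almost every chain is generic. For a generic chain, let $U\times V$ have rank one and let $b$ be the length of the longest common prefix of $V$. Then there is $w\in A^k$ such that a junction at gap $j$ forces an occurrence of $w$ ending at letter $j+b$.*

*Proof.* Let $u,u'$ have longest common suffix of length $a$, and $v,v'$ longest common prefix of length $b$, with $a+b<k$. The two products in the definition of genericity are monomials in the transition probabilities. Their exponents count the $(k+1)$-letter factors of $\{uv,u'v'\}$ and of $\{uv',u'v\}$.

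For a word $y$ of length $2k$, let $\psi(y)$ count the $i\le k$ with $y_i=u_{k-a}$ and $y_{i+a+b+1}=v_{b+1}$. It is a linear function of the $(k+1)$-letter factor counts. In

$$\psi(uv)+\psi(u'v')-\psi(uv')-\psi(u'v),$$

the terms with $i>k-a$ cancel because their first letter does not distinguish $u$ from $u'$. The terms with $i<k-a$ cancel because their second letter does not distinguish $v$ from $v'$. The term $i=k-a$ equals one.

So the monomials differ. They also differ as functions on the parameter space, as one sees by letting a single transition probability tend to zero. They therefore agree only on a null set, and there are finitely many such conditions.

Now let $a$ and $b$ be the lengths of the longest common suffix of $U$ and prefix of $V$. If both are less than $k$, each is attained by a pair of words. Rank one and genericity then give $a+b\ge k$, which is trivial otherwise. Take for $w$ the common suffix of length $k-b$ followed by the common prefix. ∎

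For a set $W$ of words of length $\ell$, let $W_j^-$ be the set of their prefixes of length $j$, and $W_j^+$ the set of their suffixes of length $\ell-j$.

**Lemma 3.** *Let $k=1$ or the source be generic, and fix $0<\sigma<s$. Let $R_i=U_i\times V_i$, for $1\le i\le I\le2|A|^k$, have rank one, with $U_i$ increasing and $V_i$ decreasing in $i$. Let $1=\tau_0\ge\tau_1\ge\dots\ge\tau_I=\delta>0$. There is a set $W$ of words of one length $\ell=O(1+\log(1/\delta))$ such that:*

*(i) $P(W)\asymp\delta$, and every word of $W$ has probability $O(\delta^{1/(1-\sigma)})$.*

*(ii) For each gap $j$ with $k\le j\le\ell-k$, there are $i$ and $\tau\in[\tau_i,\tau_{i-1}]$ such that $j$ is an $R_i$-junction in no word of $W$, and*
$$P(W_j^-)=O(\tau),\qquad P(W_j^+)=O(\delta/\tau).$$

*Proof.* Regard words as walks in the de Bruijn graph, whose vertices are the contexts. Fix $\sigma'\in(\sigma,s)$. Call a strongly connected subgraph *rich* if $\sum P(x)^{\sigma'}$ diverges over its walks. We first choose rich subgraphs $K_i$, vertices $z_i\in K_i$, and bridges of bounded length from $z_i$ to $z_{i+1}$.

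*The case $k=1$.* The series over $R_i$-free words diverges.

If some letter lies outside $U_i\cup V_i$, take it as $z_i$, and let $K_i$ consist of all transitions outside $R_i$. Every letter is joined to $z_i$ in both directions, so $K_i$ is rich. Call this type $0$.

Otherwise $V_i^c\subseteq U_i$. After the first letter from $U_i$, a free word must then stay in $V_i^c$. Thus it consists of a word over $U_i^c$, at most one further letter, and a word over $V_i^c$. So the complete graph on $U_i^c$ (type $-$) or on $V_i^c$ (type $+$) is rich. Choose one as $K_i$, with any vertex $z_i$.

By monotonicity, a graph of type $-$ has no junctions for any earlier rectangle, and one of type $+$ has none for any later rectangle. Use the last graph of type $-$, if there is one, and its vertex for all earlier indices. Then use the first remaining graph of type $+$, if there is one, for all later indices. The types now occur in the order $-,0,+$.

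The bridge is the single step from $z_i$ to $z_{i+1}$. For each $i$, either $z_i\notin U_i$ or $z_{i+1}\notin V_{i+1}$. So the bridge avoids $R_i$ or $R_{i+1}$.

*The case $k\ge2$.* Let $w_i,b_i$ be given by Lemma 2. The $b_i$ are nondecreasing. We claim that, for any $w\in A^k$, there is a rich subgraph that omits $w$ and contains all but at most three contexts. The connectivity facts involved are standard, but we include the argument.

Appending letters different from the last letter of $w$ never creates an occurrence of $w$. Neither does prepending letters different from its first letter. If a letter $z$ differs from both, all contexts other than $w$ thus communicate through $z^k$.

Otherwise we may suppose that $A=\{0,1\}$ and that $w$ begins with $0$ and ends with $1$. Every context other than $w$ reaches $0^k$ and is reached from $1^k$. Unless $w$ is $0^{k-1}1$ or $01^{k-1}$, one of $0^k1^k$ and $0^k101^k$ is free of $w$. The graph without $w$ is then strongly connected. In all these cases it is rich, since $s(w)\ge s$.

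If $w=0^{k-1}1$, a free word is a word avoiding $0^{k-1}$, followed by zeros. The contexts avoiding $0^{k-1}$ communicate through $1^k$, so they form a rich subgraph. It omits exactly three contexts. The case $01^{k-1}$ is symmetric, and the claim follows.

Let $K_i$ be this subgraph for $w_i$, with any vertex $z_i$. We have $|A|^k\ge8$, since for $|A|=k=2$ the marker $01$ gives $s=0$. Hence $K_i$ and $K_{i+1}$ share a vertex. The bridge runs inside $K_i$ to that vertex and continues inside $K_{i+1}$.

*Closed walks.* Any walk in $K_i$ can be completed to a closed walk at $z_i$ by adding boundedly many letters. Hence $\sum P(y\mid z_i)^{\sigma'}$ diverges over the nonempty words $y$ that label such closed walks.

Classify these words by length and by $j=\lfloor-\log P(y\mid z_i)\rfloor$. Only $O(j+1)$ lengths occur for each $j$. Since $\sigma<\sigma'$, some class $\mathcal B_i$ must have at least $2^{\sigma j+1}$ elements. Its mass $\mu_i=P(\mathcal B_i\mid z_i)$ is at least $2^{-(1-\sigma)j}$, so

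$$P(y\mid z_i)\le\mu_i^{1/(1-\sigma)}\qquad(y\in\mathcal B_i).$$

Also $\mu_i<1$, because all words of $\mathcal B_i$ end in the same letter. There are finitely many sequences of rectangles, so all these choices range over a finite set depending only on $P$ and $\sigma$.

*The set $W$.* Put

$$n_i=\left\lfloor\frac{\log(\tau_{i-1}/\tau_i)}{\log(1/\mu_i)}\right\rfloor,\qquad W=z_1\,\mathcal B_1^{n_1}\,y_1\,\mathcal B_2^{n_2}\cdots y_{I-1}\,\mathcal B_I^{n_I},$$

where $y_i$ labels the $i$-th bridge. Since $\prod_i\mu_i^{n_i}\asymp\delta$, the length bound and (i) follow.

Consider the gap reached after $n'$ closed walks from $\mathcal B_i$, where $0\le n'\le n_i$. Put $\tau=\tau_{i-1}\mu_i^{n'}\in[\tau_i,\tau_{i-1}]$. The prefix and suffix sets there have masses of order $\tau$ and $\delta/\tau$. Moving the gap a bounded distance changes these masses by bounded factors. It therefore remains to give each gap an index $i$ such that it is not an $R_i$-junction and lies within bounded distance of the $i$-th segment.

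For $k=1$ this was done above. For $k\ge2$, let $e_i$ be the letter at which the $i$-th bridge reaches the shared vertex, and put $e_0=k$, $e_I=\ell$. Give gap $j$ the least $i$ with $j+b_i\le e_i$. Monotonicity of the $b_i$ gives $j+b_i\in[e_{i-1},e_i]$. The context ending there lies in $K_i$, so it is not $w_i$. By Lemma 2 the gap is not an $R_i$-junction. ∎

### Small dictionaries

**Lemma 4.** *Let $k=1$ or the source be generic. Suppose $s>0$, and fix $\beta>(1-s)/s$. For all large $d$, every distribution $Q$ on at most $d$ tokens of length at most $L=\lceil(\log d)^2\rceil$ satisfies, for all $n$,*

$$\mathbb E\sqrt{Q^*(X)/P(X)}\le O(\sqrt L)\,2^{-nd^{-\beta}}.$$

*Proof.* Choose $\beta'\in((1-s)/s,\beta)$. Then choose $\sigma<s$ with $\beta'\sigma/(1-\sigma)>1$, and $\theta>0$ with $\beta'+10\theta<\beta$. Put

$$\delta=d^{-\beta'},\qquad\Gamma=d^\theta .$$

Consider a two-sided stream of independent tokens with law $Q$. Let $\nu^-(Y)$ be the probability that the text before a given token boundary ends with a word of $Y$. Let $\nu^+(Y)$ be the probability that the text after it begins with a word of $Y$. The two texts are independent.

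Mark the last letter of each token. The law of the future marked letters depends only on the unfinished part $\omega$ of the current token, which we call the state. Let $Q_\omega$ be the law of the next $m$ marked letters. For a block $x\in A^m$ following a context $u$, put

$$Z(x)=\max_y\frac{Q_\omega(y)}{P(x\mid u)},$$

where $y$ ranges over the markings of $x$. Clearly $\mathbb E[Z\mid u]\le1$. We shall find $m\le2\Gamma^{10}/\delta$, depending on $Q$, such that for all $\omega$ and $u$,

$$P(Z\ge1/16\mid u)=O(\Gamma^{-1/2}). \tag{E5}$$

For $\tau\in[\delta,1]$ define

$$U(\tau)=\{u'\in A^k:\nu^-(u')>\tau\Gamma^{-4}\},\qquad V(\tau)=\{v\in A^k:\nu^+(v)>(\delta/\tau)\Gamma^{-4}\}.$$

Let $u_0$ and $v_0$ be most probable contexts under $\nu^-$ and $\nu^+$. Their probabilities are at least $|A|^{-k}$, so for large $d$ they belong to every $U(\tau)$ and $V(\tau)$, respectively.

*Case 1: some $U(\tau)\times V(\tau)$ does not have rank one.* There are then contexts $u_1,v_1$ with $\nu^-(u_1)\nu^+(v_1)>\delta\Gamma^{-8}$ and

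$$\gamma=\log\frac{P(v_1\mid u_1)P(v_0\mid u_0)}{P(v_0\mid u_1)P(v_1\mid u_0)}\ne0 .$$

Only finitely many values of $\gamma$ are possible. Take $m=\lceil\Gamma^{10}/\delta\rceil$.

Call a run of $2k$ tokens a phrase. Its first $k$ letters and last $k$ letters are independent, with laws $\nu^+$ and $\nu^-$. After the current token, the block contains $\lfloor(m-L)/(8kL)\rfloor$ consecutive groups $g_1g_2g_3g_4$ of four phrases. Call a group *active* if:

- $g_1$ ends with $u_1$, and $g_4$ begins with $v_0$;
- $g_2$ and $g_3$ both end with $u_0$;
- one of $g_2,g_3$ begins with $v_1$ and the other with $v_0$.

Groups are active independently, each with probability at least $|A|^{-4k}\delta\Gamma^{-8}$. The number $H$ of active groups thus has mean at least $2\Gamma$. By Chernoff's bound, $H\ge\Gamma$ except with probability $e^{-\Gamma/4}$.

Exchanging $g_2$ and $g_3$ in an active group preserves its length, its activity and $Q_\omega(y)$. It changes $\log P(x\mid u)$ by $\pm\gamma$. We now use the Littlewood–Offord argument (15) in its simplest form. On each orbit of these exchanges, the logarithm of

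$$\Lambda(y)=Q_\omega(y)/P(x\mid u)$$

is a constant plus $\gamma$ times a binomial variable with parameters $H$ and $1/2$. Therefore $\log\Lambda$ lies in any given unit interval with $Q_\omega$-probability $O(\Gamma^{-1/2})$. Summing over such intervals gives

$$P(Z\ge1/16\mid u)\le\sum_{y:\Lambda(y)\ge1/16}\frac{Q_\omega(y)}{\Lambda(y)}\le\sum_{j\ge0}16\cdot2^{-j}\,O(\Gamma^{-1/2}).$$

This is (E5).

Suppose from now on that all the rectangles have rank one. As $\tau$ decreases, $U(\tau)$ grows and $V(\tau)$ shrinks. Hence $[\delta,1]$ splits into at most $2|A|^k$ intervals on which the rectangle is constant. Apply Lemma 3 to these rectangles and the endpoints of the intervals, obtaining $W$ with $\ell=O(\log d)$. For the $i$ and $\tau$ attached to any gap,

$$\nu^-(U_i^c)\le|A|^k\tau\Gamma^{-4},\qquad\nu^+(V_i^c)\le|A|^k(\delta/\tau)\Gamma^{-4}. \tag{E6}$$

These inequalities hold at endpoints too, by continuity in $\tau$.

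Take $m=\lceil\Gamma/\delta\rceil$. For any set $\mathcal T$ of blocks,

$$P(Z\ge1/16\mid u)\le P(\mathcal T^c\mid u)+16\,Q_\omega(\mathcal T), \tag{E7}$$

where the last term counts all markings.

*Case 2: for some gap, $\nu^-(W_j^-)>\Gamma^2\tau$ or $\nu^+(W_j^+)>\Gamma^2\delta/\tau$.* Let $Y$ be the offending set, and let $\xi$ be $\tau$ or $\delta/\tau$ accordingly. Then $\xi\ge\delta$ and $P(Y)=O(\xi)$. Let $\mathcal T$ consist of the blocks with at most $\Gamma m\xi$ occurrences of words of $Y$. Markov's inequality gives $P(\mathcal T^c\mid u)=O(1/\Gamma)$.

Under $Q_\omega$, the block contains at least $m/(2\ell L)$ disjoint runs of $\ell$ independent tokens. Each ends, or begins, with a word of $Y$ with probability exceeding $\Gamma^2\xi$. The number that do is binomial, with mean at least $2\Gamma m\xi\ge2\Gamma$. Hence $Q_\omega(\mathcal T)\le e^{-\Gamma/4}$, and (E7) gives (E5).

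*Case 3: both reverse inequalities hold at every gap $k\le j\le\ell-k$.* The *core* of a word of $W$ consists of its letters $k,\dots,\ell-k+1$. At most $dL|A|^{2k}$ words of $W$ have a core that is a factor of a token. By Lemma 3(i), their total probability is

$$O\big(dL\,\delta^{1/(1-\sigma)}\big)=o(\delta).$$

The set $W'$ of remaining words therefore has probability of order $\delta$. Let $\mathcal T$ consist of the blocks containing a word of $W'$ after their first $L$ letters. Looking at disjoint stretches of length $\ell$ gives

$$P(\mathcal T^c\mid u)\le e^{-\Omega(\Gamma/\ell)}.$$

Under $Q_\omega$, such an occurrence lies beyond the current token. It must contain a token boundary at one of its gaps $j\in[k,\ell-k]$, and this gap is not an $R_i$-junction. For a specified boundary and a specified $j$, independence and (E6) bound the probability by

$$\nu^-(U_i^c)\,\nu^+(W_j^+)+\nu^-(W_j^-)\,\nu^+(V_i^c)\le2|A|^k\delta\Gamma^{-2}.$$

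There are at most $m$ boundaries and $\ell$ gaps. Thus $Q_\omega(\mathcal T)=O(\ell/\Gamma)$, and (E7) again gives (E5).

*Joining the blocks.* Extend the source to the past and divide $X$ into blocks of length $m$. Given the preceding letters, at most $L$ states are possible at the start of a block, since a state is a suffix of length less than $L$. Let $\bar Z$ be the maximum of $Z$ over these states.

Conditionally on the past, $\mathbb E\bar Z\le L$ and $P(\bar Z\ge1/16)=O(L\Gamma^{-1/2})$. By Cauchy–Schwarz, for large $d$,

$$\mathbb E\big[\sqrt{\bar Z}\mid\text{past}\big]\le\tfrac14+O(L\Gamma^{-1/4})\le\tfrac12 .$$

For a final incomplete block we use the bound $\sqrt L$.

The product $\prod_iQ(t_i)$ for a factorization of $X$ is the probability of the corresponding marked word, and this factors over the blocks. So $Q^*(X)/P(X)$ is at most a constant times the product of the $\bar Z$. Successive conditioning gives the bound $O(\sqrt L)\,2^{-\lfloor n/m\rfloor}$. Since $m\le d^\beta$ for large $d$, the lemma follows. ∎

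*Proof of Theorem 2(b).* We may assume $s-\varepsilon>s_\kappa$. By (E4), reduced grammars with $d\ge n^{s-\varepsilon}$ satisfy the assertion.

For a reduced grammar with fewer rules, replace each symbol by its expansion. The frequencies $N_a/N$ then induce a distribution $Q$ on at most $D=\lceil n^{s-\varepsilon}\rceil+|A|$ tokens. Their lengths are at most $L_n\le(\log D)^2$. The start rule alone shows that

$$C_\kappa(G)\ge-\log Q^*(X).$$

The probabilities of $Q$ are multiples of $1/N$ with $N\le2n$. So only $2^{O(D\log n)}$ distributions can arise.

Choose $\beta>(1-s)/s$ with $1-\beta(s-\varepsilon)>s$. By Lemma 4 and Markov's inequality, the probability that one of these distributions has $Q^*(X)/P(X)\ge2^{-n^s}$ is at most

$$2^{\,O(D\log n)+n^s/2-nD^{-\beta}}=O(n^{-2}).$$

Otherwise all these grammars have redundancy at least $n^s$. ∎

*Proof of the lower bound in Theorem 3.* Fix $\beta>(1-s)/s$ and put $\eta=d^{-\beta-1}$. Given $Q$, form $Q'$ by keeping the weight $(1-\eta)Q(t)$ on tokens of length at most $(\log d)^2$, and spreading the remaining mass evenly over the letters.

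In an optimal factorization for $Q$, spell out the longer tokens. Their expected total length is at most $n\sum_{t\text{ long}}|t|P(t)$. Since $P(t)=O(\rho^{|t|})$, this is $n$ times a quantity smaller than any power of $1/d$. The expected loss per letter for $Q'$ thus exceeds that for $Q$ by $o(d^{-\beta})$ at most, uniformly in $Q$.

By Lemma 4 and Jensen's inequality, the limiting loss per letter for $Q'$ is at least $2(d+|A|)^{-\beta}$. Hence $\Delta(d)\ge d^{-\beta}$ for large $d$. ∎

## *EXAMPLES*

**1.** Take a binary first-order source and the marker $\{1\}\times A$. The sequence $001\,|\,1\,|\,01\,|\,001\,|\,01\,|\,01\,|\,1\,|\,0$ receives the grammar

$$S\to0\,0\,1\,1\,S_1S_2S_1S_1\,1\,0,\qquad S_1\to01,\qquad S_2\to001 .$$

Every piece has the form $0^j1$ or $0^j$, so $s=0$ and $\mathbb EF=O(\log^2n)$. By (E2), the expected redundancy is at most $O(\log^3n)$.

**2.** On three letters, let the source repeat its last letter with probability $p\ne1/3$, and move to each other letter with probability $p'=(1-p)/2$. No $2\times2$ minor vanishes, so the best marker is a full row or column. The exponent solves

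$$p^s+(p')^s=1 .$$

For $p=1/2$ this gives $s=\log\frac{1+\sqrt5}2\approx0.694$ and $(1-s)/s\approx0.440$.

We have $s<1/2$ exactly when $p<1/9$. The estimator therefore has the ideal normal limit for $p<1/9$, and is dominated by its bias for $p>1/9$, $p\ne1/3$. As $p\to1$ we have $s\to1$. So no exponent below one serves all sources, even on three letters.

**3.** Take the analogous source on four letters, with $p'=(1-p)/3$ and $p\ne1/4$. Cutting after a fixed letter gives the root of $p^\sigma+2(p')^\sigma=1$. But $\{1,2\}\times\{3,4\}$ also has rank one, and gives the smaller root of $p^\sigma+(p')^\sigma=1$. Returns to a single state are thus not always optimal.

## CONCLUSIONS

On each positive Markov source, a grammar whose symbols are coded independently can have redundancy polynomially smaller than $n/\log n$. For first-order and generic higher-order sources the optimal exponent is $s$, and the new algorithm attains it without knowing the source. The lower bound covers every grammar, including those built by pair substitution.

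We have not proved the matching lower bound for non-generic sources of order at least two. Nor have we proved it for the unpenalized quantity $C$ when $s\le1/3$, although there the redundancy is negligible beside sampling errors of order $\sqrt n$. Sources with forbidden transitions and hidden Markov sources are not treated.

**Implementation**

For a fixed alphabet there are $O(\log n)$ candidate markers. For each, the cuts are found by string matching and the distinct pieces are collected in a trie, in $O(n)$ operations. The total is $O(n\log n)$ operations, counting the evaluation of a logarithm as one. The decoder needs only $n$ and the transmitted grammar.

*Pseudocode*

```
for each rectangle in A x A, and each word w with 2 <= |w| <= log_|A| log n
    cut x at its junctions (or after its occurrences)
    make a rule for each distinct inner piece of length >= 2
    form the start rule, spelling out the first and last piece
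    count the symbols in all right-hand sides and compute C_kappa
end for
return the grammar with the least C_kappa, and the estimate C_kappa / n
```
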